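\documentclass[12pt]{iopart}
\usepackage{iopams}
\def\bL{\bar L}
\def\bM{{\bf M}}
\def\bK{{\bf K}}
\def\bQ{{\bf Q}}
\def\bQb{\bar{\bf Q}}
\def\bT{{\bf T}}
\def\bS{{\bf S}}
\def\bG{{\bf G}}
\def\bU{{\bf U}}
\def\bJ{{\bf J}}
\def\bX{{\bf X}}
\def\bZ{{\bf Z}}
\def\bB{{\bf B}}
\def\bn{{\bf n}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cW{\mathcal{W}}
\def\cP{\mathcal{P}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\Sym{\mathrm{Sym}}
\def\mat#1#2#3#4{\left(\begin{array}{cc}#1&#2\\#3&#4\end{array}\right)}
\begin{document}
\title[Eigenvectors in the Superintegrable Model: All Sectors]%
{Eigenvectors in the Superintegrable Model: All Sectors and Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2008, Au-Yang and Perk wrote the transfer matrix of the $N$-state
superintegrable chiral Potts model as a direct product of $2\times2$
matrices in the ground state sector, for charge $Q=0$ and length $L$
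divisible by $N$. We obtain such a form on the whole space of states, for
all $N,L\ge2$, all $Q$, and periodic or skewed boundary conditions. We
prove that the sectors are in one-to-one correspondence with the solutions
of the Bethe equations without complete strings, and that every such
solution has a nonzero Bethe vector. We also prove that the Drinfeld
polynomial of every sector has simple negative roots, and that only
spin-$\frac12$ factors occur in the representation of the Onsager algebra.
This yields a complete set of eigenvectors of the transfer matrices, with
no assumption on the Bethe roots.
\end{abstract}

\pacs{02.20.Uw, 05.50.+q, 75.10.Hk, 75.10.Jm}
\vspace{2pc}

In \cite{APsu2}, Au-Yang and Perk diagonalized the superintegrable chiral
Potts transfer matrix on the eigenspace of $\tau_2$ that contains the
ferromagnetic state, taking $Q=0$ and $L$ divisible by $N$. On this space,
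of dimension $2^{(N-1)L/N}$, the transfer matrix is a direct product of
$2\times2$ matrices, as Baxter had proposed \cite{Baxsu}. They later
treated the ground state sectors with $Q\ne0$ as well
\cite{APsu4,APSerre}. For large $L$ these sectors contain an exponentially
small fraction of the states.

For the other sectors, functional relations give the form that an
eigenvalue must have, in terms of Bethe roots and of the zeros of a
Drinfeld polynomial \cite{AMP,BaxIf1}, see also \cite{Tara}. They do not
say which candidates occur, or how often. This completeness problem was
studied for $N=3$ in \cite{DKM}. Nishino and Deguchi \cite{NiDe2} obtained
invariant subspaces from regular Bethe states. They assumed completeness,
and they expected the zeros of the Drinfeld polynomial to be distinct for
generic inhomogeneities. Roan \cite{Roan} constructed eigenvectors in an
arbitrary sector of the homogeneous model, with $N$ odd in the Bethe ansatz
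part. His starting point, read off from the functional relations, is that
each eigenspace of $\tau_2$ is an irreducible Onsager module of dimension
$2^m$, with $m$ the degree of that polynomial. The completeness proof by
separation of variables \cite{GN} needs a diagonalizable operator $\bB$,
whereas here $\bB$ is nilpotent. Our aim is to prove completeness,
distinctness of the zeros and irreducibility, and so to extend the result
of \cite{APsu2} to all states.

We begin by rewriting the transfer matrices. The rapidities satisfy
\begin{equation}
\fl kx_q^N=1-k'\lambda_q^{-1},\quad ky_q^N=1-k'\lambda_q,\quad
\lambda_q=\mu_q^N,\quad t_q=x_qy_q,\quad k^2+k'^2=1,
\label{curve}\end{equation}
and the vertical ones alternate between $p=(x_p,y_p,\mu_p)$ and
$p'=(y_p,x_p,\mu_p^{-1})$, with $kk't_p\ne0$. Throughout, $N,L\ge2$ and
\begin{equation}
\omega=\rme^{2\pi\rmi/N},\qquad \kappa=\omega^{-Q},\qquad \bL=(N-1)L.
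\end{equation}
The edge variables $n_j\equiv\sigma_j-\sigma_{j+1}$, with $0\le n_j\le N-1$,
label an orthonormal basis $|n\rangle=|n_1,\ldots,n_L\rangle$ of
$\cH=(\mathbb{C}^N)^{\otimes L}$, and $|\Omega\rangle=|0,\ldots,0\rangle$.
The operator $\bZ_j$ multiplies by $\omega^{n_j}$, and $\bX_j$ raises $n_j$
by one modulo $N$. Let $\bM=\sum_jn_j$, with eigenspaces $\cH_M$. The
boundary condition $\sigma_{L+1}=\sigma_1-r$ selects $M\equiv r$ (mod $N$),
and we treat all $r$ together. Introduce the commuting unitary operators
\begin{equation}
\bU_1=\kappa\bX_1^{-1}\bX_L,\qquad
\bU_j=\bX_j^{-1}\bX_{j-1}\quad(2\le j\le L),
\end{equation}
the translation $\Theta|n\rangle=\kappa^{n_1}|n_2,\ldots,n_L,n_1\rangle$, and
\begin{eqnarray}
\bT(x,y)|n\rangle=\prod_{j=1}^L\Bigl[\,\sum_{d=0}^{N-1}
\phi_{n_j}(\omega^d;x,y)\,\bU_j^d\Bigr]|n\rangle,\label{T}\\
\phi_n(\zeta;x,y)=\frac\zeta N\prod_{i=1}^n(1-y\zeta\omega^{-i})
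\prod_{i=n+1}^{N-1}(1-x\zeta\omega^{-i}).\label{phi}
\end{eqnarray}
With $d_j=\sigma_j-\sigma'_j$ as summation variables,
(II.35)\footnote{A prefix II refers to an equation of \cite{APsu2}.}
takes the form
\begin{equation}
\fl\mathcal{T}_Q=N^{L/2}y_p^{\bL}\,\bT(x,y)\gamma^{\bM},\qquad
x=\frac{x_q}{y_p},\quad y=\frac{\omega x_p}{y_q},\quad
\gamma=\frac{\mu_py_q}{\omega\mu_qy_p},
\label{TQdef}\end{equation}
and (\ref{curve}) gives
\begin{equation}
\gamma^N=(1-x^N)/(1-y^N).
\label{gamma}\end{equation}
The second transfer matrix has the same weights with $p\leftrightarrow p'$
and the upper row shifted by one site, so that
$\hat{\mathcal{T}}_Q=\Theta^{-1}\mathcal{T}_Q|_{p\leftrightarrow p'}$.

Define ${\bf k}_j$, with eigenvalues in $\{0,\ldots,N-1\}$, by
$\bU_j=\omega^{-1-{\bf k}_j}$, and let $\bK=\sum_j{\bf k}_j$. The Hermitian
operators $\bM$ and $\bK$ are, up to conventions, the two terms of the
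Hamiltonian of von Gehlen and Rittenberg \cite{vGR}. We have
\begin{equation}
\sum_{d=0}^{N-1}g(\omega^d)\bU_j^d=Ng_{{\bf k}_j}
\qquad\mbox{for}\qquad g(\zeta)=\sum_{i=0}^{N-1}g_i\zeta^{i+1}.
\label{fourier}\end{equation}
The coefficient of $\zeta^{i+1}$ in (\ref{phi}) is homogeneous of degree $i$
in $x$ and $y$. Hence
\begin{equation}
\bT(x,y)=x^{\bK}\bS(y/x),\qquad \bS(u)\equiv\bT(1,u).
\label{TS}\end{equation}

The $\tau_2$ model \cite{BS} is defined by
\begin{eqnarray}
{\bf L}_j(u)=\mat{\bZ_j-u/\omega}{(1-\bZ_j)\bX_j}
{-(u/\omega)\bX_j^{-1}(1-\bZ_j)}{1-u\bZ_j},\label{Lop}\\
{\bf L}_1(u)\cdots{\bf L}_L(u)=
\mat{{\bf A}(u)}{\bB(u)}{{\bf C}(u)}{{\bf D}(u)},\qquad
\tau_2(u)={\bf A}(u)+\kappa{\bf D}(u).
\end{eqnarray}
This is (2.8) of \cite{NiDe2} up to a diagonal gauge. The $\tau_2(u)$ commute
with each other and with $\bM$. The constant and linear terms of (\ref{Lop})
are triangular, so every eigenvalue on $\cH_M$ is a polynomial of the form
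\begin{equation}
\Lambda(u)=(\omega^M+\kappa)+\cdots+(\omega^{-L}+\kappa\omega^M)(-u)^L.
\label{ends}\end{equation}
We put
\begin{equation}
\fl\Delta(u)=(1-u)^L,\qquad \cW(u)=(1-u^N)^L/\Delta(u),\qquad
\vartheta=\kappa\omega^{-M},
\end{equation}
and write the Bethe equations in Baxter's form,
\begin{equation}
\fl(\cD F)(u)\equiv\omega^M\Delta(u/\omega)F(u/\omega)
+\kappa\Delta(u)F(\omega u)-\Lambda(u)F(u)=0.
\label{baxter}\end{equation}

Let $M\ge0$ be an integer and $F$ a polynomial with $F(1)=1$. We call $(M,F)$
a {\it reduced solution\/} if (\ref{baxter}) holds for some polynomial
$\Lambda$ of the form (\ref{ends}), and
\begin{equation}
\fl M-N<\deg F\le M,\qquad
F\mbox{ has no factor $u^N-c$ with $c\in\mathbb{C}$}.
\label{reduced}\end{equation}
The Bethe roots $u_1,\ldots,u_M$ are the zeros of $F$ together with
$\nu_\infty=M-\deg F$ roots at infinity. Let $\nu_0$ of them be at the
origin, and let $m_F=M-\nu_0-\nu_\infty$. Condition (\ref{reduced}) excludes
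complete strings, including those at $0$ and $\infty$. Condition
(\ref{ends}) then says that $\nu_0=0$ or $\omega^{-\nu_0}=\vartheta$, and
that $\nu_\infty=0$ or $\omega^{\nu_\infty}=\kappa\omega^{L+M}$. Repeated
roots are allowed. We define
\begin{eqnarray}
|M,F\rangle=\bB(u_1)\cdots\bB(u_M)|\Omega\rangle,\label{bethe}\\
\cP_F(u)=\frac{F(\omega)}{N^L}\sum_{i=0}^{N-1}
\frac{\vartheta^{-i}\,\cW(\omega^iu)}{F(\omega^iu)F(\omega^{i+1}u)},
\label{PF}\end{eqnarray}
where $\bB(\infty)$ is the coefficient of the highest power $u^{L-1}$ in
$\bB(u)$. Apart from a monomial factor and a change of variable, $\cP_F$ is
Baxter's polynomial \cite{BaxIf1}, which is the Drinfeld polynomial of
\cite{APsu2,NiDe2}. Finally, let
\begin{equation}
\fl\bn=\mat0001,\qquad
\Pi_j=\frac1{1-z_j}\mat{1}{\sqrt{-z_j}}{\sqrt{-z_j}}{-z_j},\qquad
\pi_j(u)=\frac{1-z_ju^N}{1-z_j}.
\label{nPi}\end{equation}
We shall prove the following.

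\medskip\noindent{\bf Theorem.} {\it Let $N,L\ge2$ and let $Q$ be arbitrary.

\noindent{\rm(i)} The space $\cH$ is an orthogonal direct sum of subspaces
$V_{M,F}$, exactly one for each reduced solution. Each is irreducible under
$\bM$ and $\bK$ and contains the vector $|M,F\rangle$, which is nonzero. It is
the full eigenspace of $\tau_2$ with eigenvalue $\Lambda$ for the boundary
condition $r\equiv M$.

\noindent{\rm(ii)} For every reduced solution,
\begin{equation}
\cP_F(u)=u^h\prod_{j=1}^m\pi_j(u),\qquad
m=\left\lfloor\frac{\bL-2m_F-|h|}{N}\right\rfloor,
\label{roots}\end{equation}
with $z_1,\ldots,z_m$ real, negative and distinct. Here $h=-\nu_0$ if
$\nu_0>0$, and otherwise $h$ is fixed by $\omega^h=\vartheta$ and
$0\le h\le N-1$.

\noindent{\rm(iii)} There is a unitary identification
$V_{M,F}=(\mathbb{C}^2)^{\otimes m}$, independent of $p$, $q$ and $k'$, in
which $|M,F\rangle$ is a multiple of $|0\rangle^{\otimes m}$ and, whenever
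(\ref{gamma}) holds,
\begin{equation}
\fl\bT(x,y)\gamma^{\bM}=x^{K}\gamma^{M}F(y/x)\bigotimes_{j=1}^m
\Bigl[{\bf 1}+(\gamma^N-1)\bn+(x^N-1)\Pi_j\Bigr],
\label{main}\end{equation}
where $K=\bL-M-Nm-h$.}\medskip

The proof uses two $Q$-operators and their dependence on the twist $\kappa$.
For $x=1$ and $y=u$, the weight $\phi_n(\omega^d)$ vanishes if $n<d\le N-1$.
If $0\le d\le n$, it equals $\alpha_d(u)\beta_{n-d}(u)$, where
\begin{equation}
\alpha_d(u)=\omega^d\prod_{i=1}^d\frac{1-u\omega^{i-1}}{1-\omega^i},\qquad
\beta_d(u)=\prod_{i=1}^d\frac{u-\omega^i}{1-\omega^i},
\label{albe}\end{equation}
as one sees from $\prod_{i=1}^{N-1}(1-\omega^i)=N$. These are hopping weights
of the type found by Povolotsky \cite{Pov}. Identify $|n\rangle$ with
$\xi_1^{n_1}\cdots\xi_L^{n_L}$ in the ring
$\mathbb{C}[\xi_1,\ldots,\xi_L]/(\xi_1^N,\ldots,\xi_L^N)$. The part of $\bS(u)$
that conserves $\bM$ is then
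\begin{equation}
\fl\bQ(u)|n\rangle=\prod_{j=1}^Lg_{n_j}(\xi_{j-1},\xi_j;u),\quad
g_n(\eta,\xi;u)=\sum_{d=0}^n\alpha_d\beta_{n-d}\,\eta^d\xi^{n-d},\quad
\xi_0=\kappa\xi_L.
\label{Q}\end{equation}
This definition, like those of $\tau_2$ and $\Theta$, makes sense for every
$\kappa\ne0$. Let $\bJ$ be the reflection $n_j\to N-1-n_j$ of all edge
variables, followed by $\prod_j\bZ_j^{-j}$, and put
\begin{equation}
\bQb(u)=\bJ\,\bQ'(u)\,\bJ^{-1}.
\label{Qbar}\end{equation}
A prime on an operator means that $\kappa$ is replaced by
$\kappa'=\omega^{-L}/\kappa$. On $\cH_M$ the degrees of $\bQ(u)$ and $\bQb(u)$
are at most $M$ and $\bL-M$. From (\ref{albe}),
\begin{equation}
\bQ(1)=\bQb(1)={\bf 1},\qquad \bQ(\omega)=\omega^{\bM}\Theta.
\label{Qspecial}\end{equation}

In Appendix A we show that, for $|\kappa|=1$, the operators $\tau_2(u)$,
$\bQ(u)$ and $\bQb(u)$ for all $u$ have a common orthonormal eigenbasis in
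$\cH_M$, and that on this space
\begin{eqnarray}
\bQ(u)\tau_2(u)=\omega^M\Delta(u/\omega)\bQ(u/\omega)
+\kappa\Delta(u)\bQ(\omega u),\label{tq}\\
\bQ(u)\bQb(\omega u)-\vartheta\,\bQ(\omega u)\bQb(u)
=N^{-L}(\kappa^{1-N}-\kappa)\,\cW(u)\,\Theta.\label{wronski}
\end{eqnarray}
The right-hand side of (\ref{wronski}) has a {\it simple\/} zero at
$\kappa=\omega^{-Q}$. Let $|\psi\rangle\in\cH_M$ be a common unit eigenvector
of $\bQ$ and $\bQb$ at this twist, with eigenvalues $f(u)$ and $\bar f(u)$. Then
\begin{equation}
f(u)\bar f(\omega u)=\vartheta f(\omega u)\bar f(u).
\label{w0}\end{equation}
Apply $\kappa\,\partial/\partial\kappa$ to (\ref{wronski}) and take the
expectation value in $|\psi\rangle$. As the operators are normal,
$\langle\psi|$ is a left eigenvector with the same eigenvalues. Writing $f_1$
and $\bar f_1$ for the expectation values of the derivatives of $\bQ$ and
$\bQb$, we get
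\begin{eqnarray}
\fl f_1(u)\bar f(\omega u)+f(u)\bar f_1(\omega u)
-\vartheta\bigl[f_1(\omega u)\bar f(u)+f(\omega u)\bar f_1(u)
+f(\omega u)\bar f(u)\bigr]\nonumber\\
=-N^{1-L}\vartheta f(\omega)\,\cW(u),
\label{w1}\end{eqnarray}
in which $f(\omega)\ne0$ by (\ref{Qspecial}). We draw three conclusions.
First,
\begin{equation}
\mbox{$f$ and $\bar f$ have no common factor $u^N-c$.}
\label{coprime}\end{equation}
Otherwise the left-hand side of (\ref{w1}) would vanish at every solution of
$u^N=c$. But $\cW(u)\ne0$ if $u^N\ne1$, and $\cW(1)\ne0$.

Second, the coefficients of $u^0$ and $u^{\bL}$ in (\ref{w0}) and (\ref{w1})
give two rules:
\begin{itemize}
\item[(a)] If $\vartheta=1$, neither $f(0)$ nor $\bar f(0)$ is zero. If
$\vartheta\ne1$, exactly one is zero.
\item[(b)] If $\kappa\omega^{L+M}=1$, both $\deg f=M$ and $\deg\bar f=\bL-M$
hold. If $\kappa\omega^{L+M}\ne1$, exactly one of them holds.
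\end{itemize}

Third, divide (\ref{w1}) by (\ref{w0}). The left-hand side becomes
$\rho(u)-\rho(\omega u)-1$, with $\rho=f_1/f-\bar f_1/\bar f$. We replace $u$ by
$\omega^iu$ and sum over $i$, so that $\rho$ drops out. By (\ref{w0}) this
replacement multiplies $\bar f/f$ by $\vartheta^i$, and we find
\begin{equation}
\bar f(u)=f(u)\,\cP_f(u).
\label{sumrule}\end{equation}

We now bring in the Onsager algebra, keeping $\kappa=\omega^{-Q}$. A power of
$\bU_j$ changes $n_{j-1}+n_j$ by $0$ or $\pm N$ and fixes the other edge
variables. Likewise, a power of $\bZ_j$ changes ${\bf k}_j+{\bf k}_{j+1}$ by $0$
or $\pm N$ and fixes the other ${\bf k}_i$. Thus, as in \cite{VOF},
\begin{eqnarray}
\fl\bK=\bK^-+\bK^0+\bK^+,\qquad[\bM,\bK^0]=0,\qquad
[\bM,\bK^\pm]=\pm N\bK^\pm,\nonumber\\
\fl\bM=\bM^-+\bM^0+\bM^+,\qquad[\bK,\bM^0]=0,\qquad
[\bK,\bM^\pm]=\pm N\bM^\pm.
\label{split}\end{eqnarray}
Hence $A_0=4\bM/N$ and $A_1=4\bK/N$ obey the Dolan--Grady relations
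$[A_0,[A_0,[A_0,A_1]]]=16[A_0,A_1]$ and the same with $0\leftrightarrow1$.
We use the classification of the finite-dimensional irreducible
representations of these relations \cite{Davies,DR,Hartwig}. Each is a tensor
product of $m\ge0$ irreducible $\mathfrak{sl}_2$ modules
$\Sym^{\ell_j}\mathbb{C}^2$, with $\ell_j\ge1$, on which, up to additive constants,
\begin{equation}
A_0=2\sum_{j=1}^m(e_j^++e_j^-),\qquad
A_1=2\sum_{j=1}^m(a_je_j^++a_j^{-1}e_j^-),
\end{equation}
with $e_j^\pm$ the usual ladder operators and the $2m$ numbers $a_j^{\pm1}$
all distinct.

As $\bM$ and $\bK$ are Hermitian, $\cH$ is an orthogonal sum of irreducible
subspaces $V$. Set $4/(1-z_j)=2-a_j-a_j^{-1}$. A change of basis in each factor
gives
\begin{equation}
\fl V=\bigotimes_{j=1}^m\Sym^{\ell_j}\mathbb{C}^2,\qquad
\bM=M+N\sum_{j=1}^m\bn^{(j)},\qquad \bK=K+N\sum_{j=1}^m\Pi_j^{(j)}.
\label{V}\end{equation}
The superscript $(j)$ denotes the action of $\mathfrak{gl}_2$ on the $j$th
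factor, $M$ and $K$ are constants, and the $z_j\ne0,1$ are distinct. We use the
same model for isomorphic subspaces. For each $j$, the Hermitian operator
$\bM-\bK$ has two eigenvalues differing by $2N(1-z_j)^{-1/2}$, and $\bM+\bK$ has
two differing by $2N[-z_j/(1-z_j)]^{1/2}$. Both differences are real, so
$z_j<0$. The projections (\ref{nPi}) are then Hermitian, and by Schur's lemma
(\ref{V}) can be taken unitary. The integers $M$ and $K$ are the least
eigenvalues of $\bM$ and $\bK$ on $V$. We write $|s\rangle$, with
$0\le s_j\le\ell_j$, for the basis with $\bn^{(j)}=s_j$.

Define $\bG(u)$ on $\cH$ by letting it act on each $V$ as
\begin{equation}
\bG(u)=\bigotimes_{j=1}^m\Sym^{\ell_j}\bigl[{\bf 1}+(u^N-1)\Pi_j\bn\bigr].
\label{G}\end{equation}
The matrix in brackets is upper triangular, with diagonal $(1,\pi_j(u))$.
Let $y=xu$ and assume (\ref{gamma}). Since $\bn$ and $\Pi_j$ are projections,
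multiplying out the $2\times2$ matrices gives
\begin{equation}
\fl x^{\bK}\bG(u)\gamma^{\bM}=x^K\gamma^M\bigotimes_{j=1}^m\Sym^{\ell_j}
\bigl[{\bf 1}+(\gamma^N-1)\bn+(x^N-1)\Pi_j\bigr];
\label{xG}\end{equation}
the coefficient of $\Pi_j\bn$ is $\gamma^N(y^N-1)-(x^N-1)=0$. Therefore
(\ref{xG}) commutes with $\bK+\delta\bM$, where
\begin{equation}
\delta=\frac{\gamma^N-1}{x^N-1}=\frac{x^N-y^N}{(1-x^N)(1-y^N)}.
\label{delta}\end{equation}
The transfer matrix has the same property,
\begin{equation}
[\bK+\delta\bM,\;\bT(x,y)\gamma^{\bM}]=0.
\label{HT}\end{equation}
This is the familiar commutation with the Hamiltonian \cite{AMP}, of which
Appendix B gives a direct proof in the present notation.

It follows from (\ref{TS}), (\ref{xG}) and (\ref{HT}) that
$\Phi(u)=\bS(u)\bG(u)^{-1}$ commutes with $x^{-\bK}(\bK+\delta\bM)x^{\bK}$.
By (\ref{split}) and (\ref{delta}), it therefore commutes with
\begin{equation}
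\fl(1-x^N)(1-x^Nu^N)\bK+(1-u^N)(\bM^++x^N\bM^0+x^{2N}\bM^-)
\end{equation}
for generic $x$, and hence for all $x$. Taking $x=1$ and $x=0$, we see that
$\Phi(u)$ commutes with $\bM$ and with $\bK+(1-u^N)\bM^+$ for generic $u$. Choose
words in $\bM$ and $\bK$ that form a basis of the associative algebra they
generate. This algebra contains $\bM^+$. If $\bK$ is replaced by
$\bK+(1-u^N)\bM^+$, the words stay in the algebra. They are independent at
$u=1$, and so for generic $u$. Thus $\Phi(u)$ commutes with $\bK$ too.

Write the sum of all subspaces isomorphic to a given $V$ as $V\otimes E$. By
Schur's lemma $\Phi(u)$ acts there on $E$ only. Taking the part of
$\bS=\Phi\bG$ that conserves $\bM$, we find that $\bQ(u)$ acts on
$|s\rangle\otimes E$ as $\Phi(u)\prod_j\pi_j(u)^{s_j}$. The case $s=0$ shows that
the $\Phi(u)$ are commuting normal operators on $E$, polynomial in $u$. We may
therefore choose the decomposition so that $\Phi(u)$ is a scalar $F(u)$ on each
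$V$, with $F(1)=1$ and $\deg F\le M$. We call these subspaces the sectors. On a
sector,
\begin{equation}
\bS(u)=F(u)\bG(u),\qquad
\bQ(u)|s\rangle=F(u)\prod_{j=1}^m\pi_j(u)^{s_j}|s\rangle.
\label{Qs}\end{equation}
By (\ref{tq}), $\tau_2(u)$ is a scalar $\Lambda(u)$ on the sector, and $\cD F=0$.

To find $\bQb$, we note that $\bJ\bU'_j\bJ^{-1}=\omega^{-1}\bU_j^{-1}$ for all $j$,
while (\ref{phi}) gives
$\zeta\phi_{N-1-n}(\zeta^{-1};x,y)=x^ny^{N-1-n}\phi_n(\zeta;y^{-1},x^{-1})$.
Consequently,
\begin{equation}
\bJ\bS'(u)\bJ^{-1}=\bT(u^{-1},1)\,u^{\bL-\bM}=u^{-\bK}\bS(u)\,u^{\bL-\bM}.
\label{JS}\end{equation}
On a sector, the right-hand side is $u^{\bL-K-M}F(u)$ times the tensor product
of the $\Sym^{\ell_j}$ of the matrices
\begin{equation}
\bigl[{\bf 1}+(u^{-N}-1)\Pi_j({\bf 1}-\bn)\bigr]u^{-N\bn}.
\end{equation}
These are lower triangular, with diagonal $u^{-N}(\pi_j(u),1)$. The part of
(\ref{JS}) that conserves $\bM$ is $\bQb(u)$, so that
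\begin{equation}
\fl\bQb(u)|s\rangle=u^hF(u)\prod_{j=1}^m\pi_j(u)^{\ell_j-s_j}|s\rangle,\qquad
h\equiv\bL-K-M-N\sum_{j=1}^m\ell_j.
\label{Qbs}\end{equation}

Suppose now that $\ell_j\ge2$ for some $j$. For $s_j=1$, the eigenvalues in
(\ref{Qs}) and (\ref{Qbs}) are both divisible by $u^N-z_j^{-1}$, which
contradicts (\ref{coprime}). Therefore\footnote{That the two $Q$-functions
divide the factors of the Drinfeld polynomial between them was observed for
the spin-$\frac12$ XXZ chain in \cite{MLP}. Normality is also used to exclude
degenerate solutions for the XXX chain in \cite{MTV}, by a different argument.}
\begin{equation}
\ell_1=\cdots=\ell_m=1.
\label{half}\end{equation}
Equation (\ref{main}) now follows on every sector from (\ref{TS}), (\ref{xG})
and (\ref{Qs}). Moreover, (\ref{sumrule}) for $s=0$ gives
$\cP_F=u^h\prod_j\pi_j$, with the $z_j$ negative and distinct.

Next we match the sectors with the reduced solutions. In Appendix C we prove
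two facts about any reduced solution $(M,F)$:
\begin{itemize}
\item[(c)] Every polynomial solution of $\cD f=0$ is $F$ times a polynomial
in $u^N$.
\item[(d)] The vector $|M,F\rangle$ is nonzero and spans the eigenspace of
$\tau_2$ with eigenvalue $\Lambda$ in $\cH_M$.
\end{itemize}
By (d), $|M,F\rangle$ is an eigenvector of $\bQ$ and $\bQb$. Its eigenvalues are
$F$ and $F\cP_F$, by (\ref{tq}), (c) and (\ref{sumrule}).

We first show that the pair $(M,F)$ of a sector is reduced. Let
$\bar F=F\cP_F$ be the eigenvalue of $\bQb$ at $s=0$. A factor $u^N-c$ of $F$
with $c\ne0$ would divide $\bar F$ by (\ref{Qbs}), which (\ref{coprime}) forbids.
Let $i=\lfloor\nu_0/N\rfloor$ and $i'=\lfloor\nu_\infty/N\rfloor$, with $\nu_0$
and $\nu_\infty$ defined as before. Then $M'=M-N(i+i')$ and $f=u^{-Ni}F$ form a
reduced solution. Its Bethe vector has eigenvalues $f$ and
$\bar f=f\cP_f=u^{Ni}\bar F$.

If $i\ge1$, rule (a) for $F$ and $\bar F$ gives $\vartheta\ne1$ and
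$\bar F(0)\ne0$. The lowest term of (\ref{w0}) gives
$\omega^{-\nu_0}=\vartheta$, so $N$ does not divide $\nu_0$. Hence
$f(0)=\bar f(0)=0$, against (a). If $i'\ge1$, rule (b) gives
$\kappa\omega^{L+M}\ne1$ and $\deg\bar F=\bL-M$. The highest term of (\ref{w0})
gives $\omega^{\nu_\infty}=\kappa\omega^{L+M}$, so $N$ does not divide
$\nu_\infty$. Hence $\deg f<M'$ and $\deg\bar f<\bL-M'$, against (b). Thus
$i=i'=0$, and $(M,F)$ is reduced.

By (d), the vector with $s=0$ is proportional to $|M,F\rangle$, and no two
sectors have the same pair. Conversely, let $(M,F)$ be any reduced solution.
The vectors $|s\rangle$ of all sectors form an eigenbasis of $\bM$ and $\tau_2$,
so by (d) one of them is proportional to $|M,F\rangle$. Its eigenvalue
(\ref{Qs}) is the given $F$, so $s=0$ by (\ref{reduced}). Hence every reduced
solution occurs exactly once. If two reduced solutions have the same $\Lambda$
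and congruent $M$, they coincide by (c) and (\ref{reduced}). This proves (i)
and (iii).

For the values of $h$ and $m$, let $\bar\nu_0$ be the order of $\bar F$ at the
origin and let $\bar\nu_\infty=\bL-M-\deg\bar F$. By (\ref{Qbar}), $\bar F$ is an
eigenvalue of $\bQ'$ on $\cH_{\bL-M}$. Since $\kappa'^N=1$, we may apply (i) and
(\ref{Qs}) to $\bQ'$, and we find $\bar\nu_0,\bar\nu_\infty\le N-1$. By (a) and
(b), $\nu_0\bar\nu_0=\nu_\infty\bar\nu_\infty=0$. So $h=\bar\nu_0-\nu_0$, which
obeys $\omega^h=\vartheta$ by (\ref{w0}), has the value stated in (ii), and
$|h|=\nu_0+\bar\nu_0$. Counting the roots of $F\bar F$ gives
\begin{equation}
\bL-2m_F-|h|-Nm=\nu_\infty+\bar\nu_\infty\in\{0,\ldots,N-1\}.
\end{equation}
This proves (ii), and with it the theorem.

We can now write down the eigenvectors. Let ${\bf E}_j^+=|1\rangle\langle0|$
act on the $j$th factor of $V_{M,F}$. From (\ref{V}) and (\ref{half}),
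\begin{equation}
\fl\bK^+=N\sum_{j=1}^m\frac{\sqrt{-z_j}}{1-z_j}\,{\bf E}_j^+,\qquad
[\bK^0,{\bf E}_j^+]=Nc_j{\bf E}_j^+,\qquad c_j=\frac{z_j+1}{z_j-1}.
\end{equation}
The $c_j$ are distinct. Lagrange interpolation, as in \cite{Davies,APsu2},
therefore expresses ${\bf E}_j^+$ through the sums of local operators $\bK^0$
and $\bK^+$:
\begin{equation}
{\bf E}_j^+=\frac{1-z_j}{N\sqrt{-z_j}}\,
\Biggl[\,\prod_{i\ne j}\frac{N^{-1}\mathrm{ad}\,\bK^0-c_i}{c_j-c_i}\Biggr]\bK^+
\qquad\mbox{on }V_{M,F}.
\label{E}\end{equation}
Put ${\bf a}_j=\bn-k'\lambda_p\Pi_j$ and ${\bf b}_j=\bn-k'\lambda_p^{-1}\Pi_j$,
and let adj denote the adjugate of a $2\times2$ matrix. By (\ref{Qspecial}) and
(\ref{Qs}), $\Theta=\omega^{-M}F(\omega)$ on the sector. Substituting
(\ref{curve}) and (\ref{TQdef}) into (\ref{main}), we obtain
\begin{eqnarray}
\fl\mathcal{T}_Q=C_{pq}\bigotimes_{j=1}^m
\Bigl[\mathrm{adj}\,{\bf a}_j+\frac{\lambda_p}{\lambda_q}\,{\bf b}_j\Bigr],\qquad
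\hat{\mathcal{T}}_Q=\frac{\omega^MC_{p'q}}{F(\omega)}\bigotimes_{j=1}^m
\Bigl[\mathrm{adj}\,{\bf b}_j+\frac{{\bf a}_j}{\lambda_p\lambda_q}\Bigr],
\label{TThat}\\
\fl C_{pq}=\frac{N^{L/2}y_p^{\bL}}{(1-k'\lambda_p)^m}
\Bigl(\frac{x_q}{y_p}\Bigr)^{K}
\Bigl(\frac{\mu_py_q}{\omega\mu_qy_p}\Bigr)^{M}F(\omega t_p/t_q).
\end{eqnarray}
Here $\det{\bf a}_j=-k'\lambda_p/(1-z_j)$ and
$\det{\bf b}_j=-k'\lambda_p^{-1}/(1-z_j)$. Computing the trace, we find that
${\bf a}_j{\bf b}_j$ has the eigenvalues $k'\varepsilon_j/(1-z_j)$, where
$\varepsilon_j$ is either root of
\begin{equation}
\varepsilon_j+\varepsilon_j^{-1}=k'+k'^{-1}-k^2t_p^Nz_j/k'.
\label{eps}\end{equation}
The first row of ${\bf a}_j{\bf b}_j$ is
$k'\bigl(k',\sqrt{-z_j}\,(k'-\lambda_p)\bigr)/(1-z_j)$, and this determines the
eigenvector. For each of the $2^m$ choices of
$\varepsilon=(\varepsilon_1,\ldots,\varepsilon_m)$ we thus define
\begin{eqnarray}
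|\mathcal{X}_\varepsilon\rangle=\prod_{j=1}^m
\Bigl[\sqrt{-z_j}\,(\lambda_p-k')+(k'-\varepsilon_j){\bf E}_j^+\Bigr]|M,F\rangle,
\nonumber\\
|\mathcal{Y}_\varepsilon\rangle=
({\bf b}_1\otimes\cdots\otimes{\bf b}_m)|\mathcal{X}_\varepsilon\rangle.
\label{XY}\end{eqnarray}
These vectors do not depend on $q$. Using
$\mathrm{adj}\,{\bf a}=(\det{\bf a})\,{\bf a}^{-1}$ in (\ref{TThat}), we get
\begin{eqnarray}
\mathcal{T}_Q|\mathcal{X}_\varepsilon\rangle=C_{pq}\prod_{j=1}^m
\bigl[\lambda_p(\lambda_q^{-1}-\varepsilon_j^{-1})\bigr]\,
|\mathcal{Y}_\varepsilon\rangle,\nonumber\\
\hat{\mathcal{T}}_Q|\mathcal{Y}_\varepsilon\rangle=
\frac{\omega^MC_{p'q}}{F(\omega)}\prod_{j=1}^m
\frac{k'\varepsilon_j(\lambda_q^{-1}-\varepsilon_j^{-1})}{\lambda_p(1-z_j)}\,
|\mathcal{X}_\varepsilon\rangle.
\label{eigen}\end{eqnarray}
As $t_p\ne0$ implies $\lambda_p\ne k'$, each family in (\ref{XY}) is a basis of
the sector whenever no $\varepsilon_j$ is $\pm1$. For given $k'$ this excludes
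only finitely many $\lambda_p$. If $0<k'<1$ it excludes none with
$|\lambda_p|=1$, since then $k^2t_p^N=|1-k'\lambda_p|^2$ and the right-hand side
of (\ref{eps}) exceeds $2$. The case treated in \cite{APsu2} is the single
solution $M=0$, $F=1$, with $Q=0$ and $L$ divisible by $N$. There $h=K=0$ and
$m=\bL/N$, the product (\ref{main}) is (II.43) with another normalization of the
${\bf E}_j^\pm$, and (\ref{eps}) is (II.6) with $\varepsilon_j=\rme^{\pm2\theta_j}$.

In conclusion, for all $N,L\ge2$, every charge $Q$ and every boundary condition
$r$, the space of states splits into sectors labelled by the reduced solutions
of (\ref{baxter}). In particular,
\begin{equation}
\sum_{(M,F):\;M\equiv r}2^{\,m}=N^{L-1},
\end{equation}
with $m$ given by (\ref{roots}). In each sector the Drinfeld polynomial has $m$
simple negative roots, the two transfer matrices are the direct products
(\ref{TThat}), and their eigenvectors are given by (\ref{bethe}), (\ref{E}) and
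(\ref{XY}). The location of the Bethe roots is not needed for any of this, and
we make no claim about it.

\appendix
\section{\boldmath The products $\bQ(u)\tau_2(u)$ and
$\bQ(u)\bQb(\omega u)-\vartheta\bQ(\omega u)\bQb(u)$}

We prove (\ref{tq}) by Baxter's triangularization, in the form used by Pasquier
and Gaudin \cite{PG}. Let $\eta$ and $\xi$ commute, with $\eta^N=\xi^N=0$, and let
\begin{equation}
a(t;u)=\sum_{d=0}^{N-1}\alpha_d(u)(\eta t)^d,\qquad
b(t;u)=\sum_{d=0}^{N-1}\beta_d(u)(\xi t)^d.
\end{equation}
Comparing coefficients with the help of (\ref{albe}), one finds
\begin{eqnarray}
(1-\omega\eta t)\,a(t;u)=(1-u\omega\eta t)\,a(\omega t;u)=a(\omega t;u/\omega),
\nonumber\\
(1-u\xi t)\,b(t;u)=(1-\omega\xi t)\,b(\omega t;u)=b(t;\omega u),\nonumber\\
a(t;u)-u\,a(\omega t;u)=(1-u)\,a(t;\omega u),\nonumber\\
b(\omega t;u)-(u/\omega)\,b(t;u)=(1-u/\omega)\,b(\omega t;u/\omega).
\end{eqnarray}
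The product $g(t;u)=a(t;u)b(t;u)$, whose coefficient of $t^n$ is
$g_n(u)\equiv g_n(\eta,\xi;u)$ for $n\le N-1$, therefore obeys
\begin{eqnarray}
\fl(1-u\omega\eta t)\,g(\omega t;u)-(u/\omega)(1-\omega\eta t)\,g(t;u)
=(1-u/\omega)\,g(\omega t;u/\omega),\nonumber\\
\fl(1-u\xi t)\,g(t;u)-u(1-\omega\xi t)\,g(\omega t;u)=(1-u)\,g(t;\omega u),
\nonumber\\
\fl(1-\omega\eta t)(1-u\xi t)\,g(t;u)
=(1-u\omega\eta t)(1-\omega\xi t)\,g(\omega t;u).
\label{gid}\end{eqnarray}
Applying (\ref{Lop}) to a single-site state $|n\rangle$, and then replacing each
$|n'\rangle$ by $g_{n'}(u)$, produces the matrix
\begin{equation}
\mathcal{L}_n(\eta,\xi)=\mat{(\omega^n-u/\omega)g_n}{(1-\omega^{n+1})g_{n+1}}
{-(u/\omega)(1-\omega^n)g_{n-1}}{(1-u\omega^n)g_n}.
\end{equation}
The coefficients of $t^n$, $t^n$ and $t^{n+1}$ in the three lines of (\ref{gid})
state that, for $0\le n\le N-1$,
\begin{equation}
\fl\mat1{-\omega\eta}01\mathcal{L}_n(\eta,\xi)\mat1{\omega\xi}01=
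\mat{(1-u/\omega)\,\omega^ng_n(u/\omega)}{0}{\ast}{(1-u)\,g_n(\omega u)}.
\end{equation}
Now $\bQ(u)\tau_2(u)|n\rangle$ is the trace of
$\mathcal{L}_{n_1}(\xi_0,\xi_1)\cdots\mathcal{L}_{n_L}(\xi_{L-1},\xi_L)\,
\mathrm{diag}(1,\kappa)$. The gauge matrices cancel between neighbouring factors.
They also cancel across $\mathrm{diag}(1,\kappa)$, because $\xi_0=\kappa\xi_L$.
What remains is the trace of a product of triangular matrices, and this is
(\ref{tq}).

Label the entries of (\ref{Lop}) by $a,b\in\{0,1\}$, and let ${\bf R}$ be the
reflection $n\to N-1-n$ on one site. One checks entry by entry that
\begin{eqnarray}
{\bf L}_{ab}(u)^\dagger=v^{a-b}\,\bZ^{-1}{\bf L}_{1-a,1-b}(v),\qquad
v=\omega u^\ast,\nonumber\\
\bZ^{-j}{\bf R}\,{\bf L}_{ab}(u)\,{\bf R}\bZ^{j}
=\omega^{(j+1)b-ja-1}u^{a-b}\,\bZ^{-1}{\bf L}_{1-a,1-b}(u).
\end{eqnarray}
The scalar factors telescope along the chain, giving
\begin{equation}
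\fl\tau_2(u)^\dagger=\kappa^{-1}\omega^{-\bM}\tau_2(\omega u^\ast)
\quad(|\kappa|=1),\qquad
\bJ\tau_2'(u)\bJ^{-1}=\kappa'\omega^{-\bM}\tau_2(u).
\label{sym}\end{equation}
Let $|\kappa|=1$. By the first relation, the $\tau_2(u)$ have a common orthonormal
eigenbasis in $\cH_M$. Let $|\psi\rangle$ belong to it, with eigenvalue $\Lambda$.
By (\ref{tq}), each component of $\bQ(u)|\psi\rangle$ solves $\cD f=0$ with
$\deg f\le M$. By (\ref{tq}) for $\kappa'$ and the second relation in
(\ref{sym}), each component of $\bQb(u)|\psi\rangle$ solves
\begin{equation}
\fl\Lambda(u)\bar f(u)=\kappa\Delta(u/\omega)\bar f(u/\omega)
+\omega^M\Delta(u)\bar f(\omega u),\qquad \deg\bar f\le\bL-M.
\end{equation}
For any solutions $f$ and $\bar f$ of these two problems, form the Wronskian
$w(u)=f(u)\bar f(\omega u)-\vartheta f(\omega u)\bar f(u)$, cf.\ \cite{PS}.
Eliminating $\Lambda$ gives $\Delta(u/\omega)w(u/\omega)=\Delta(u)w(u)$. So
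$\Delta w$ is a polynomial in $u^N$, and it is divisible by $(1-u^N)^L$. As its
degree is at most $NL$, we have $w=c\,\cW$ for a constant $c$.

Suppose that $\kappa^N\ne1$. If $f$ and $\bar f$ are nonzero, the lowest terms in
$w$ cannot cancel, so $c\ne0$. Both problems have nonzero solutions, by
(\ref{Qspecial}). For fixed $\bar f\ne0$ the linear map $f\mapsto c$ is injective,
so $f$ is unique up to a factor, and likewise $\bar f$. Hence
$\bQ(u)|\psi\rangle$ is a polynomial times a fixed vector, and $u=1$ shows that
this vector is proportional to $|\psi\rangle$. The same holds for $\bQb$.

Thus, for $|\kappa|=1$ and $\kappa^N\ne1$, the three families consist of mutually
commuting normal operators, and the left-hand side of (\ref{wronski}) is
$N^{-L}\cW(u)$ times its value at $u=1$. By continuity both statements hold for
all $|\kappa|=1$. Finally,
\begin{equation}
\fl\bJ\Theta'\bJ^{-1}|n\rangle
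=\omega^{M-Ln_1}\kappa'^{\,N-1-n_1}|n_2,\ldots,n_L,n_1\rangle
=\omega^{M+L}\kappa^{1-N}\Theta|n\rangle,
\end{equation}
so that $\bQb(\omega)=\kappa^{1-N}\Theta$ by (\ref{Qbar}) and (\ref{Qspecial}).
The value at $u=1$ is therefore $(\kappa^{1-N}-\kappa)\Theta$, which proves
(\ref{wronski}).

\section{\boldmath$[\bK+\delta\bM,\,\bT(x,y)\gamma^{\bM}]=0$}

Let $x^N,y^N\ne1$. By (\ref{gamma}) there is a function $\rho$ of period $N$ with
$\rho(d+1)/\rho(d)=\gamma(1-y\omega^d)/(1-x\omega^d)$. In terms of it,
\begin{equation}
\gamma^n\phi_n(\omega^d)=\frac{(1-x^N)\,\omega^d}{N(1-x\omega^d)}\,
\frac{\rho(d)}{\rho(d-n)}.
\end{equation}
The element $\langle n'|\bT\gamma^{\bM}|n\rangle$ is a sum over those
$d_1,\ldots,d_L$ with $d_j-n_j\equiv d_{j+1}-n'_j$ (mod $N$) for all $j$, where
$d_{L+1}=d_1$. Each term can therefore be written in two ways,
\begin{equation}
\kappa^{d_1}\prod_{j=1}^L\gamma^{n_j}\phi_{n_j}(\omega^{d_j})
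=\kappa^{d_1}\prod_{j=1}^L\gamma^{n'_j}\phi_{n'_j}(\omega^{d_{j+1}}).
\label{twoways}\end{equation}
The first form corresponds to (\ref{T}). The second shows that
\begin{equation}
\langle n'|\bT\gamma^{\bM}=\langle n'|\prod_{j=1}^L\Bigl[\,\sum_{d=0}^{N-1}
\gamma^{n'_j}\phi_{n'_j}(\omega^d)\,\bU_{j+1}^d\Bigr].
\label{Tleft}\end{equation}
Multiplying the sum in (\ref{fourier}) by ${\bf k}_j$ replaces $g$ by
$\zeta\,\rmd g/\rmd\zeta-g$. For $g=\phi_n$, at $\zeta=\omega^d$, this amounts to
multiplication by
\begin{equation}
\fl\Gamma(n,d)=\sum_{i=1}^nl_y(d-i)+\sum_{i=n+1}^{N-1}l_x(d-i),\qquad
l_x(d)=-\frac{x\omega^d}{1-x\omega^d}.
\end{equation}
The mean of $l_x$ over a period is $-x^N/(1-x^N)$, so the mean of $l_y-l_x$ is
$\delta$. Writing $l_y(d)-l_x(d)=\delta+\chi(d+1)-\chi(d)$, with $\chi$ periodic,
we have
\begin{equation}
\Gamma(n,d)=-\frac{Nx^N}{1-x^N}-l_x(d)+n\delta+\chi(d)-\chi(d-n).
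\label{Gam}\end{equation}
By (\ref{T}), a factor $\bK$ on the left multiplies the term (\ref{twoways}) by
$\sum_j\Gamma(n_j,d_j)$. By (\ref{Tleft}), a factor $\bK$ on the right multiplies
it by $\sum_j\Gamma(n'_j,d_{j+1})$. By (\ref{Gam}) the difference is
$\delta\sum_j(n_j-n'_j)$, and this is (\ref{HT}).

\section{\boldmath The vectors $\bB(u_1)\cdots\bB(u_M)|\Omega\rangle$}

Let $(M,F)$ be a reduced solution. We first show that $\cP_F$ is not identically
zero. If $F(v/\omega)=F(v)=0$ with $v\ne0$, then $v\ne1$, and (\ref{baxter}) at
$u=v$ gives $F(\omega v)=0$. Repeating this yields a complete string, which is
excluded. If $F(\omega)=0$, then (\ref{baxter}) at $u=\omega$ gives
$F(\omega^2)=0$, so this is excluded too.

Now let $u\to1$ in (\ref{PF}). For each $i$ with $F(\omega^i)=0$, so that
$2\le i\le N-1$, we pair the terms $i-1$ and $i$. These pairs are disjoint. With
$v=\omega^iu$, the sum of a pair is, by (\ref{baxter}),
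\begin{equation}
\frac{\vartheta^{-i}\omega^{-M}(1-v^N)^L\Lambda(v)}
{\Delta(v/\omega)\Delta(v)F(v/\omega)F(\omega v)},
\end{equation}
which tends to zero. The unpaired terms with $i\ne0$ also tend to zero. Hence
$\cP_F(1)=1$.

Let $\cD f=0$ and put $w(u)=F(u)f(\omega u)-F(\omega u)f(u)$. Eliminating
$\Lambda$ gives $\Delta(u/\omega)w(u/\omega)=\vartheta\Delta(u)w(u)$. Thus
$w/\cW$ is multiplied by $\vartheta^{-1}$ under $u\to\omega u$, and
\begin{equation}
\fl 0=\sum_{i=0}^{N-1}\Bigl[\frac{f(\omega^{i+1}u)}{F(\omega^{i+1}u)}
-\frac{f(\omega^iu)}{F(\omega^iu)}\Bigr]
=\sum_{i=0}^{N-1}\frac{w(\omega^iu)}{F(\omega^iu)F(\omega^{i+1}u)}
=\frac{N^Lw(u)\,\cP_F(u)}{F(\omega)\,\cW(u)}.
\end{equation}
So $w=0$, and $f/F$ is a rational function of $u^N$. Its denominator divides $F$,
and is therefore constant by (\ref{reduced}). This proves (c).

For (d) we use the algebraic Bethe ansatz \cite{Tara,NiDe2,KBI}. In the gauge
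(\ref{Lop}), the Yang--Baxter equation gives $[\bB(u),\bB(v)]=0$ and
\begin{eqnarray}
\fl(u-v){\bf A}(u)\bB(v)=(u-\omega v)\bB(v){\bf A}(u)
+(\omega-1)u\,\bB(u){\bf A}(v),\nonumber\\
\fl(u-v){\bf D}(u)\bB(v)=(\omega u-v)\bB(v){\bf D}(u)
-(\omega-1)u\,\bB(u){\bf D}(v).
\label{AB}\end{eqnarray}
On $|\Omega\rangle$, ${\bf A}(u)$ and ${\bf D}(u)$ have the eigenvalues
$\Delta(u/\omega)$ and $\Delta(u)$. We need two standard consequences
\cite{KBI}. The first is the coordinate form
\begin{eqnarray}
\fl\langle n|\bB(v_1)\cdots\bB(v_{M'})|\Omega\rangle=
\Psi_n(v)\prod_{j=1}^L\prod_{i=1}^{n_j}(1-\omega^i),\nonumber\\
\fl\Psi_n(v)=\sum_{j_1,\ldots,j_{M'}}\;\prod_{i=1}^{M'}
(1-v_i/\omega)^{j_i-1}(1-v_i)^{L-j_i}
\prod_{i,l:\;j_i<j_l}\frac{v_l-\omega v_i}{v_l-v_i},
\label{coord}\end{eqnarray}
where $M'=\sum_jn_j$ is arbitrary, and the sum is over the sequences in which
each site $j$ occurs $n_j$ times. The second is the action of $\tau_2$, with its
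wanted and unwanted terms. For $M'\equiv M$ (mod $N$) and
$f(u)=\prod_{l=1}^{M'}(u-v_l)$, it can be written as
\begin{equation}
\fl[\tau_2(v_0)-\Lambda(v_0)]\prod_{l=1}^{M'}\bB(v_l)|\Omega\rangle
=v_0\sum_{i=0}^{M'}\frac{(\cD f)(v_i)}{v_i}
\prod_{0\le l\le M',\;l\ne i}\frac{\bB(v_l)}{v_i-v_l}\,|\Omega\rangle.
\label{action}\end{equation}

Let $\cA=\mathbb{C}[b_0,\ldots,b_{L-1}]$, with homogeneous parts $\cA_{M'}$, and
let $b(u)=\sum_ib_iu^i$. Let $\cI$ be the ideal generated by the coefficients in
\begin{equation}
\prod_{i=0}^{N-1}b(\omega^iu)=\sum_{i=0}^{L-1}e_iu^{Ni}.
\end{equation}
We claim that substituting $\bB(u)$ for $b(u)$ and acting on $|\Omega\rangle$
gives an isomorphism\footnote{The dual of $\cA/\cI$ is a space of symmetric
polynomials vanishing on complete strings. Such spaces were studied in
\cite{FJMMT}.}
\begin{equation}
\cA/\cI\cong\cH.
\label{iso}\end{equation}

For $M'=N$ and $v_i=\omega^iv$, a nonzero term in (\ref{coord}) needs
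$j_1\ge j_2\ge\cdots\ge j_N\ge j_1$. This is impossible with all $n_j\le N-1$, so
$\cI$ is mapped to zero.

The map is onto if the $\Psi_n$ with given $M'$ are linearly independent. We
prove this by induction on $L$, the case $L=1$ being trivial. In a nontrivial
linear relation, let $\ell\le N-1$ be the largest $n_L$ that occurs, and set
$v_i=\omega^{1-i}$ for $1\le i\le\ell$. A nonzero term in (\ref{coord}) must
then have, successively, $j_1=L,\ldots,j_\ell=L$. So the $\Psi_n$ with
$n_L<\ell$ vanish. Those with $n_L=\ell$ become the functions
$\Psi_{n_1,\ldots,n_{L-1}}$ of the remaining variables, times the common nonzero
factor
\begin{equation}
\prod_{i=1}^\ell(1-\omega^{-i})^{L-1}\prod_{l>\ell}
\Bigl[(1-v_l)\prod_{i=1}^\ell\frac{v_i-\omega v_l}{v_i-v_l}\Bigr].
\end{equation}
This contradicts the induction hypothesis.

The $L$ forms $e_i$ have degree $N$, and their only common zero is $b=0$. They
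therefore form a regular sequence. This implies that $\dim\cA/\cI=N^L$, and that
$\cI^{\ell}/\cI^{\ell+1}$ is free over $\cA/\cI$ on the monomials of degree
$\ell$ in the $e_i$; see sections 16 and 17 of \cite{Mats}. In particular
(\ref{iso}) holds.

Next we lift (\ref{action}) to $\cA$. Let $M'\equiv M$. By (\ref{ends}),
$(\cD f)(u)/u$ is a polynomial of degree at most $M'+L-2$ whenever
$\deg f\le M'$. For any polynomial $H$ of at most that degree, consider
\begin{equation}
\Xi(H;v_0,\ldots,v_{M'})=\sum_{i=0}^{M'}H(v_i)
\prod_{l\ne i}\frac{b(v_l)}{v_i-v_l}.
\label{Xi}\end{equation}
This is symmetric and has at most simple poles at $v_i=v_l$, so it is a
polynomial. Its degree in each variable is at most $L-2$. Hence, with $f$ as in
(\ref{action}), the right-hand side of
\begin{equation}
{\bf N}(v_0)\prod_{l=1}^{M'}b(v_l)=v_0\,\Xi(\cD f/u;v_0,\ldots,v_{M'})
\label{N}\end{equation}
is symmetric in $v_1,\ldots,v_{M'}$ and of degree at most $L-1$ in each.
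Comparing coefficients in (\ref{N}) thus defines a linear operator
${\bf N}(v_0)$ on $\cA_{M'}$. By (\ref{action}), it induces
$\tau_2(v_0)-\Lambda(v_0)$ on $\cH_{M'}$.

If a complete string $\omega^iv$ is added to the $v_l$, then $\cD f$ is multiplied
by $u^N-v^N$. The new terms in (\ref{Xi}) vanish, and in the old terms this
factor cancels the new denominators. So ${\bf N}(v_0)$ commutes with
multiplication by every $e_i$.

In (\ref{N}), replace $v_l$ by $v_l/s_l$ for $l\ge1$ and multiply by
$\prod_ls_l^{L-1}$. The right-hand side becomes a linear combination of the
coefficients of $\cD\prod_l(s_lu-v_l)$, with weights polynomial in the $s_l$ and
$v_l$. It vanishes when $M'=M$ and $\prod_l(s_lu-v_l)=F(u)$, whether or not the
roots are repeated, zero or infinite. Therefore the nonzero element
$\beta=b(u_1)\cdots b(u_M)$ of $\cA_M$, with $b(\infty)=b_{L-1}$, satisfies
${\bf N}(v_0)\beta=0$ for all $v_0$.

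Let $\ell$ be the largest integer with $\beta\in\cI^\ell$. Expand the class of
$\beta$ in $\cI^\ell/\cI^{\ell+1}$ in monomials in the $e_i$. The coefficients lie
in $\cH_{M-N\ell}$, are not all zero, and are annihilated by
$\tau_2(v_0)-\Lambda(v_0)$. Applying $\bQ(u)$ to a nonzero one gives, by
(\ref{tq}) and (\ref{Qspecial}), a nonzero solution of $\cD f=0$ of degree at most
$M-N\ell$. By (c) and (\ref{reduced}), $\ell=0$. So $\beta\notin\cI$, and
$|M,F\rangle$ is a nonzero eigenvector with eigenvalue $\Lambda$.

To see that there is no other, we use the linear system of Belliard and Slavnov
\cite{BeSl}. We may assume $M\ge1$. Let $\langle\psi|$ be a left eigenvector on
$\cH_M$ with eigenvalue $\Lambda$, and let
$\psi(v_1,\ldots,v_M)=\langle\psi|\bB(v_1)\cdots\bB(v_M)|\Omega\rangle$. By
(\ref{iso}) this symmetric polynomial determines $\langle\psi|$. For generic
$v_0,\ldots,v_M$, let $\psi_i$ be its value with $v_i$ omitted. Then
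(\ref{action}) gives
\begin{equation}
\sum_{i=0}^M\frac{(\cD f)(v_i)}{v_i}\,
\frac{\psi_i}{\prod_{l\ne i}(v_i-v_l)}=0
\label{system}\end{equation}
for $f=\prod_{l\ne j}(u-v_l)$ and each $j=0,\ldots,M$, and hence for all $f$ of
degree at most $M$. By (c), the corresponding $\cD f$ span a space of dimension
$M$. So (\ref{system}) has rank $M$ for generic $v_i$, and it fixes
$(\psi_0,\ldots,\psi_M)$ up to a factor. The ratio of the polynomials of two left
eigenvectors is thus unchanged when one variable is replaced by another, and so
it is constant. As the $\tau_2(u)$ are simultaneously diagonalizable, the right
eigenspace is also one-dimensional. This proves (d).

\end{document}
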